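\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Moments of cubic and quartic Dirichlet $L$-functions]{A short proof of the bounds for moments of cubic and quartic Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the generalized Riemann hypothesis, P. Gao and L. Zhao found the order of magnitude of the $2k$-th moment of the central values of cubic and quartic Dirichlet $L$-functions for every real $k\ge 0$, and showed that a positive proportion of these values are non-zero. We give a short proof of both results. All the upper bounds come from one pointwise inequality, and the first moment is treated without metaplectic forms or the large sieve. For $k>1/2$ the lower bound is unconditional in both families.
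\end{abstract}

\maketitle

\section{Introduction}

A conjecture of J. P. Keating and N. C. Snaith \cite{KS} predicts that the $2k$-th moment of $|\zeta(\half+it)|$ over $[T,2T]$ is asymptotic to a constant times $T(\log T)^{k^2}$. W. Heap and K. Soundararajan \cite{HS} proved a lower bound of this order for every $k>0$. The matching upper bound was obtained for $k\le2$ by W. Heap, M. Radziwi{\l\l} and K. Soundararajan \cite{HRS}, using the method of \cite{RS}. On the Riemann hypothesis it was obtained for all $k$ by A. J. Harper \cite{Harper}, who sharpened an argument of K. Soundararajan \cite{S09}.

The same growth is expected for Dirichlet characters of a fixed order $j\in\{3,4\}$. Let $\F$ be the set of primitive characters $\chi$, of conductor $q=q(\chi)$ coprime to $j$, such that $\chi^j$ is principal and $\chi^2$ is primitive. The last condition is automatic when $j=3$. The first moment of $L(\half,\chi)$ over $\F$ was computed by S. Baier and M. P. Young \cite{BY} for $j=3$ and, on the Lindel\"of hypothesis, by P. Gao and L. Zhao \cite{GZ21} for $j=4$. Gao and Zhao \cite{GZ} then determined the order of all the moments under the generalized Riemann hypothesis (GRH).

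Their proof has two substantial parts. One is a twisted first moment, which relies on S. J. Patterson's results \cite{Pat} on Gauss sums, proved with metaplectic Eisenstein series, and for $j=3$ on the cubic large sieve. The other is a version of Harper's method. It requires a large deviation estimate, a preliminary bound with exponent $k^2+\eps$ and a two-parameter partition of the family, and it is carried out again with a mollifier when $k<1/2$. The later treatments known to us use similar tools. The double Dirichlet series of \cite{GZ24} is continued by means of Patterson's theorem. Z. Hong's work over function fields \cite{Hong} uses generating series of Gauss sums, exceptional sets and a preliminary moment bound. The aim of this paper is to give a proof that needs none of these.

We begin with some notation. Fix a smooth $\Phi:\mathbb R\to[0,1]$, supported in $[1/4,1]$ and equal to $1$ on $[1/3,2/3]$. For large $X$ put
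\[
 \langle f\rangle=\frac1X\sum_{\chi\in\F}f(\chi)\Phi\Big(\frac qX\Big).
\]
Let $P=X^{1/2000}$, and let $\mathcal P$ be the set of primes $p\equiv1\pmod{2j}$ in $(P,P^2]$. For each $p\in\mathcal P$ choose a character $\xi_p$ of order $j$ modulo $p$; it is even. Let $W(\chi)$ be the number of $p\in\mathcal P$ for which the component of $\chi$ at $p$ is $\xi_p$. Then $0\le W(\chi)\le 2000$ when $q\le X$.

Let $\X(p)$, for $p$ prime, be independent random variables. The probability that $\X(p)=0$ is $2/(p+2)$ if $p\equiv1\pmod j$, and is zero otherwise. The remaining probability is shared equally among the $j$-th roots of unity. Extend $\X$ completely multiplicatively, write $\E$ for expectation, and set
\[
 L_y=\prod_{p\le y}\Big(1-\frac{\X(p)}{\sqrt p}\Big)^{-1}.
\]

A bounded weight does no harm in a lower bound. We may therefore use the following weighted formula in place of the twisted first moment of \cite{GZ}.

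\begin{theorem}\label{first}
Let $2\le y\le P$. There is a real number $\gamma=\gamma(X,y)\asymp1$ such that, for every positive integer $\ell$ with no prime factor exceeding $y$,
\[
 \big\langle W(\chi)L(\half,\chi)\chi(\ell)\big\rangle=\gamma\,\E\big(L_y\X(\ell)\big)+O\big(\ell^2X^{-1/5000}\big).
\]
The implied constants are absolute.
\end{theorem}

This leads to the following lower bound, which for $j=4$ was obtained in \cite{GZ} on the Lindel\"of hypothesis.

\begin{theorem}\label{lower}
For $j\in\{3,4\}$, real $k>1/2$ and large $X$, we have unconditionally
\[
 \sum_{\chi\in\F,\ q\le X}|L(\half,\chi)|^{2k}\gg_kX(\log X)^{k^2}.
\]
\end{theorem}

Our main purpose is to prove the next two statements, which are Theorems 1.5 and 1.6 of \cite{GZ}.

\begin{theorem}\label{main}
Assume GRH. For $j\in\{3,4\}$, real $k\ge0$ and large $X$, we have
\[
 \sum_{\chi\in\F,\ q\le X}|L(\half,\chi)|^{2k}\asymp_kX(\log X)^{k^2}.
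\]
\end{theorem}

\begin{theorem}\label{nonvan}
Assume GRH. For $j\in\{3,4\}$ and large $X$, there are $\gg X$ characters $\chi\in\F$ with $q\le X$ and $L(\half,\chi)\ne0$.
\end{theorem}

Sections \ref{sec:prelim}--\ref{sec:moments} contain complete proofs of Theorems \ref{main} and \ref{nonvan}. Section \ref{sec:uncond} gives an unconditional proof of one lemma that is immediate under GRH. It is needed for Theorem \ref{lower}, and it shows that GRH is required only for the functions $L(s,\chi)$ with $\chi\in\F$.

We point out that \cite[Theorem 1.2]{GZ} states the lower bound without GRH at $k=1/2$ as well. We obtain that case only under GRH. The argument in \cite{GZ} does not appear to cover it either, since it uses the H\"older exponent $2k/(2k-1)$ and the parameter $\lceil k/(2k-1)\rceil+2$.

Two changes account for the shortness of the proof. First, the weight $W$ supplies a factorization $\xi_p\chi$ of each character. The sum of the root numbers is then bilinear, and Cauchy's inequality saves a power of $X$. Second, we work with the successive differences of Soundararajan's majorants for $\log|L(\half,\chi)|$, keeping the prime powers and continuing down to bounded length. This gives a single sequence of variables of bounded variance, so neither the small primes nor the squares of primes need separate treatment. One polynomial in these variables majorizes everything that we have to bound from above.

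Several ideas are taken from earlier work. Lemma \ref{logL} and its proof are Soundararajan's \cite{S09}. Stopping at the first scale with a large value is Harper's idea \cite{Harper}. Pointwise majorants built from truncated exponentials come from \cite{RS,HRS}, and our test polynomial is modelled on that of \cite{HS}. Harper's method was applied to mollified moments by S. Lester and M. Radziwi{\l\l} \cite{LR} and by C. David, A. Florea and M. Lal\'in \cite{DFL}. Computing such averages in a random model is a familiar device; see for instance \cite{Hong}. Bilinear sums of Gauss sums were estimated by D. R. Heath-Brown and S. J. Patterson \cite{HP}, and creating a bilinear form from a prime factor goes back to H. Daboussi and I. K\'atai \cite{Katai}. The treatment of the sieve in Section \ref{sec:uncond} follows the pattern of \cite{S00}.

Throughout, $\eps$ is an arbitrarily small positive number that may change from line to line, and $\widehat f$ is the Mellin transform of $f$.

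\section{Preliminaries}\label{sec:prelim}

\subsection{Sums over primes}
For $t\ge0$ let $w(t)=e^{-t}\max(1-t,0)$. This function is non-increasing, and $0\le1-w(t)\le2t$. For $x\ge2$ and $B\ge1$, Mertens' estimates give
\begin{equation}\label{mertens}
 \sum_{p\le x}\frac1p=\log\log x+O(1),\qquad
 \sum_{p\le x}\frac1p\Big(1-w\Big(\frac{B\log p}{\log x}\Big)\Big)\ll B,\qquad
 \sum_{p\in\mathcal P}\frac1p\asymp1.
\end{equation}

\subsection{Cubic and quartic characters}
Let $K=\Q(e^{2\pi i/j})$, a quadratic field of discriminant $-j$, and let $N$ denote the norm. For an ideal $\fn$ coprime to $j$, the residue symbol $\chi_\fn(m)=(\frac m\fn)_j$ is a Dirichlet character modulo $\rad(N\fn)$, the product of the primes dividing $N\fn$. A member of $\F$ is a product of characters of order $j$ to distinct prime moduli $p\equiv1\pmod j$. The two such characters modulo $p$ are the symbols of the two primes of $K$ above $p$. So $\fn\mapsto\chi_\fn$ is a bijection from the ideals of square-free norm coprime to $j$ onto $\F$, and $q=N\fn$.

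For a positive integer $c$ put $\psi_c(\fn)=\chi_\fn(c)$, with $\psi_c(\fn)=0$ if $\fn$ is not coprime to $j$. This is the Artin character of $K(c^{1/j})/K$. The extension is tame away from $j$, and at the prime above $j$ every element congruent to $1$ modulo $j^2$ is a local $j$-th power. Hence $\psi_c$ is a ray class character modulo $j^2\rad(c)$. It is principal exactly when $c^{1/j}\in K\cap\mathbb R$, that is, when $c$ is the $j$-th power of an integer. Moreover,
\begin{equation}\label{rational}
 \psi_c((a))=1\qquad\text{for positive integers $a$ coprime to $jc$}.
\end{equation}
Indeed, conjugate primes give conjugate symbols, while $c^{(p^2-1)/j}\equiv1\pmod p$ for inert $p\nmid c$.

We shall use the convexity bound \cite[Chapter 5]{IK}. If $\psi$ is a ray class character of $K$ modulo a positive integer $r$, then
\begin{equation}\label{convex}
 L(s,\psi)\ll\big(r(1+|s|)\big)^{1-\Re s+\eps}\qquad(0<\Re s\le 3/4).
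\end{equation}
Under GRH the exponent may be replaced by $\eps$ when $\Re s\ge1/2$.

Define $g$ on the ideals coprime to $j$ by
\begin{equation}\label{sieve}
 \mu^2(N\fn)=\sum_{\fd\mid\fn}g(\fd).
\end{equation}
M\"obius inversion shows that $g(\fd)\ll (N\fd)^\eps$, and that $g(\fd)=0$ unless $N\fd$ is square-full. In particular $\sum_\fd|g(\fd)|(N\fd)^{-1/2-\eps}$ converges.

\begin{lemma}\label{orth}
There is a constant $\kappa>0$ such that, for all positive integers $c$ and all $Y\ge1$,
\[
 \Delta(c,Y):=\sum_{\chi\in\F}\chi(c)\Phi\Big(\frac qY\Big)-\kappa Y\,\E\X(c)\ll(cY)^{1/2+\eps}.
\]
If $c$ is a $j$-th power, or if GRH holds, then $\Delta(c,Y)\ll c^\eps Y^{1/2+\eps}$.
\end{lemma}

\begin{proof}
By \eqref{sieve},
\[
 \sum_{\chi\in\F}\frac{\chi(c)}{q^s}=L(s,\psi_c)\sum_\fd\frac{g(\fd)\psi_c(\fd)}{(N\fd)^s}.
\]
Apply Mellin inversion and move the contour to $\Re s=1/2+\eps$. The new integral satisfies the stated bounds. If $c$ is not a $j$-th power, there is no pole and $\E\X(c)=0$. If $c$ is a $j$-th power, the series is $\prod(1+2p^{-s})$ over the primes $p\equiv1\pmod j$ not dividing $c$. Its residue at $s=1$ is then $\E\X(c)$ times the residue for $c=1$, which is positive.
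\end{proof}

\begin{lemma}\label{double}
Let $c$ be a positive integer and $\xi$ a non-principal character modulo a prime factor of $c$. For $1\le M\le Y^{3/4}$ we have
\[
 \sum_{m\le M}\xi(m)\Delta(cm,Y)\ll c^2Y^{9/13+\eps}M^{12/13}.
\]
\end{lemma}

Under GRH this follows at once from Lemma \ref{orth}, because $MY^{1/2}\le Y^{9/13}M^{12/13}$. The unconditional proof is in Section \ref{sec:uncond}.

\subsection{The approximate functional equation}
Fix a smooth function $V$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $\chi$ be primitive modulo $q>1$, with Gauss sum $\tau(\chi)$ and $\chi(-1)=(-1)^\fa$, $\fa\in\{0,1\}$. For any $A>0$,
\begin{equation}\label{afe}
 L(\half,\chi)=\sum_m\frac{\chi(m)}{\sqrt m}V\Big(\frac mA\Big)+\frac{\tau(\chi)}{\sqrt q}\sum_m\frac{\overline\chi(m)}{\sqrt m}V_\fa\Big(\frac{mA}q\Big),
\end{equation}
where
\[
 V_\fa(t)=-\frac{i^{-\fa}}{2\pi i}\int_{(-1)}\widehat V(s)\frac{\Gamma\big(\half(\half-s+\fa)\big)}{\Gamma\big(\half(\half+s+\fa)\big)}(\pi t)^s\,ds .
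\]
To see this, move the integral of $L(\half+s,\chi)A^s\widehat V(s)$ from $\Re s=1$ to $\Re s=-1$ and apply the functional equation. Moving the contour in $V_\fa$ far to the left, or to $\Re s=1/4$, gives $t^nV_\fa^{(n)}(t)\ll_{n,B}(1+t)^{-B}$ for all $n,B\ge0$.

\subsection{Upper bound for $\log|L(1/2,\chi)|$}
For $x>1$ put
\[
 D(x)=\sum_{n\ge2}\frac{\Lambda(n)\chi(n)}{\sqrt n\log n}\,w\Big(\frac{\log n}{\log x}\Big).
\]

\begin{lemma}\label{logL}
Let $\chi$ be primitive modulo $q>1$, and assume GRH for $L(s,\chi)$. Then for all $x>1$,
\[
 \log|L(\half,\chi)|\le\Re D(x)+\frac{\log q}{\log x}+O(1).
\]
\end{lemma}

\begin{proof}
If $x<2$, then $D(x)=0$ and the claim follows from $L(\half,\chi)\ll q$. Let $x\ge2$, $\delta=1/\log x$ and $\sigma_0=\half+\delta$. We may suppose that $L(\half,\chi)\neq0$. For $\half<\sigma\le2$, the Hadamard product \cite[Chapter 12]{Dav} gives
\begin{equation}\label{hadamard}
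 \Re\frac{L'}L(\sigma,\chi)=F(\sigma)-\half\log q+O(1),\qquad F(\sigma)=\sum_\rho\frac{\sigma-1/2}{|\sigma-\rho|^2}\ge0,
\end{equation}
where $\rho$ runs over the non-trivial zeros. Integrating, we get
\[
 \log|L(\half,\chi)|\le\log|L(\sigma_0,\chi)|+\frac\delta2\log q+O(1).
\]
Next evaluate $\frac1{2\pi i}\int_{(1)}\frac{L'}L(\sigma+z,\chi)x^zz^{-2}\,dz$ both termwise and by residues, and integrate the resulting identity over $\sigma\ge\sigma_0$. This yields
\[
 \log L(\sigma_0,\chi)=D(x)-\delta\frac{L'}L(\sigma_0,\chi)+\delta\sum_\rho\int_{\sigma_0}^\infty\frac{x^{\rho-\sigma}}{(\rho-\sigma)^2}\,d\sigma+O(1),
\]
the error coming from the trivial zeros. The third term has modulus at most $\delta F(\sigma_0)/e$. By \eqref{hadamard}, the second has real part $-\delta F(\sigma_0)+\frac\delta2\log q+O(1)$. Thus $\log|L(\sigma_0,\chi)|\le\Re D(x)+\frac\delta2\log q+O(1)$, and the lemma follows.
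\end{proof}

\section{Proof of Theorem \ref{first}}

By the definition of $W$,
\[
 X\big\langle W(\chi)L(\half,\chi)\chi(\ell)\big\rangle=\sum_{p\in\mathcal P}\ \sum_{\chi\in\F,\ p\nmid q}L(\half,\xi_p\chi)\,\xi_p(\ell)\chi(\ell)\,\Phi\Big(\frac{pq}X\Big).
\]
Apply \eqref{afe} with $A=X^{7/10}$, and let $\mathcal M_1$ and $\mathcal M_2$ be the contributions of its two sums.

\subsection{Evaluation of $\mathcal M_1$}
Since $\chi(p^j)$ is the indicator of the condition $p\nmid q$, we have
\[
 \mathcal M_1=\sum_{p\in\mathcal P}\sum_m\frac{\xi_p(m\ell)}{\sqrt m}V\Big(\frac mA\Big)\Big(\frac{\kappa X}p\,\E\X(m\ell p^j)+\Delta\Big(m\ell p^j,\frac Xp\Big)\Big).
\]
By Lemma \ref{double} with $c=\ell p^j$ and partial summation, the terms with $\Delta$ contribute
\[
 \ll\ell^2P^{18}X^{9/13+\eps}A^{11/26}\ll\ell^2X^{1-1/500}.
\]
In the other terms we may suppose that $p\nmid m$ and that $m\ell$ is a $j$-th power. Then $\xi_p(m\ell)=1$, and $m=m_0n^j$ with $m_0$ determined by $\ell$. The sum of $m^{-1/2}$ over such $m>A/2$ is $\ll A^{-1/7}\sum_nn^{-5j/14}\ll X^{-1/10}$, so $V$ may be removed. We obtain
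\[
 \mathcal M_1=\kappa X\sum_{p\in\mathcal P}\frac1{p+2}\sum_{p\nmid m}\frac{\E\X(m\ell)}{\sqrt m}+O\big(\ell^2X^{1-1/500}\big).
\]
By independence, the inner sum is $\E(L_y\X(\ell))$ times $\sum_n\E\X(n)/\sqrt n$, where $n$ is coprime to $p$ and to all primes up to $y$. This last sum does not depend on $\ell$, and it lies between $1$ and $\zeta(3/2)$. In view of \eqref{mertens}, we have found the main term of the theorem.

\subsection{Estimation of $\mathcal M_2$}
Up to a negligible error we may restrict to $m\le B=X^{3/10+\eps}$. Let $\mathcal M_2(T)$ be the part with $T<p\le2T$, where $P\le T\le P^2$. We use
\[
 \tau(\xi_p\chi)=\xi_p(q)\chi(p)\tau(\xi_p)\tau(\chi)\qquad(p\nmid q).
\]
The right side vanishes when $p\mid q$, so the condition $p\nmid q$ may then be dropped. Note also that $\xi_p\chi$ has the same parity as $\chi$.

Apply Cauchy's inequality to the sum over the $O(X/T)$ characters $\chi$. This removes the factor $\chi(\ell)\tau(\chi)/\sqrt q$. Extending the sum to all ideals by positivity, we find that
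\[
 |\mathcal M_2(T)|^2\ll\frac XT\sum_{\fa\in\{0,1\}}\sum_\fn\Big|\sum_{\substack{p\in\mathcal P\\T<p\le2T}}\sum_{m\le B}\frac{\alpha_{p,m}}{\sqrt m}\,\xi_p(N\fn)\psi_p(\fn)\overline{\psi_m}(\fn)\,U_{p,m}(N\fn)\Big|^2,
\]
where $|\alpha_{p,m}|\le1$ and $U_{p,m}(t)=\Phi(pt/X)V_\fa(mA/(pt))$. The function $U_{p,m}$ is supported on $t\asymp X/T$, and $t^nU_{p,m}^{(n)}(t)\ll_n1$.

On opening the square we get, for each $p,p',m,m'$, a smooth sum over $\fn$ of
\[
 (\xi_p\overline{\xi_{p'}})(N\fn)\,\psi_{pm'}(\fn)\,\overline{\psi_{p'm}}(\fn).
\]
This is a ray class character modulo $j^2pp'mm'$. If it is non-principal, then Mellin inversion and \eqref{convex} on the line $\Re s=\eps$ bound the sum over $\fn$ by $O(X^\eps pp'mm')$. These terms contribute $O(X^\eps T^4B^3)=O(X)$ in all.

Suppose that the character is principal. By \eqref{rational}, its value at $\fn=(a)$ is $(\xi_p\overline{\xi_{p'}})^2(a)$ for all positive integers $a$ coprime to the modulus. As $\xi_p^2$ is non-principal, this forces $p=p'$. Then $m'm^{j-1}$ is a $j$-th power, so $m=dn_1^j$ and $m'=dn_2^j$ with $d=(m,m')$. These terms contribute
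\[
 \ll\frac XT\cdot T\sum_{d\le B}\frac1d\sum_{n_1,n_2}(n_1n_2)^{-j/2}\ll X\log X.
\]
Hence $\mathcal M_2(T)\ll X^{1+\eps}T^{-1/2}$. Summing over dyadic $T$ gives $\mathcal M_2\ll X^{1-1/4000+\eps}$, and Theorem \ref{first} is proved.

\section{Proofs of Theorems \ref{lower}--\ref{nonvan}}\label{sec:moments}

\subsection{Reduction to two propositions}
Fix $k\ge0$ and write $L=L(\half,\chi)$. Let $J$ be a sufficiently large integer, and let $X$ be large in terms of $J$. Both $J$ and the implied constants may depend on $k$ and on the exponents $a,b$ below. Any dependence of an implied constant on $J$ is shown by a subscript. Put
\[
 x_\nu=X^{16^{-\nu}},\qquad y=x_J,\qquad D_\nu=D(x_\nu),\qquad Z_\nu=D_\nu-D_{\nu+1}.
\]
Sums and products over $\nu$ run over the $O(\log\log X)$ integers $\nu\ge J$ with $x_\nu\ge2$. Thus $D_s=\sum_{\nu\ge s}Z_\nu$ for every $s\ge J$.

Let $E_d(z)=\sum_{r=0}^dz^r/r!$. Since $\sum_{r>d}|z|^r/r!\le e^{-d}e^{e|z|}$, we have
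\begin{equation}\label{taylor}
 |E_d(z)e^{-z}-1|\le e^{4|z|-d}\qquad(z\in\mathbb C).
\end{equation}
Define
\[
 z_\nu=(k-1)Z_\nu+k\overline{Z_\nu},\qquad R_\nu=E_{10^\nu}(z_\nu),\qquad R=\prod_\nu R_\nu ,
\]
so that $R$ imitates $L^{k-1}\overline L^{\,k}$. Note that $\Re z_\nu=(2k-1)\Re Z_\nu$.

\begin{proposition}\label{propA}
We have $\langle|LR|\rangle\gg_J(\log X)^{k^2}$.
\end{proposition}

\begin{proposition}\label{propB}
Let $a,b\ge0$ satisfy $a+(2k-1)b=2k$, and assume GRH if $a>0$. Then
\[
 \langle|L|^a|R|^b\rangle\ll_J(\log X)^{k^2}.
\]
\end{proposition}

These imply the three theorems. Taking $(a,b)=(2k,0)$ and summing over dyadic ranges gives the upper bound in Theorem \ref{main}. If $k>1/2$, take $a=0$ and $b=2k/(2k-1)$. H\"older's inequality
\[
 \langle|LR|\rangle\le\langle|L|^{2k}\rangle^{1/(2k)}\langle|R|^b\rangle^{1/b}
\]
then gives Theorem \ref{lower}. If $0\le k\le1/2$, take $(a,b)=(2-2k,2)$. Cauchy's inequality
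\[
 \langle|LR|\rangle^2\le\langle|L|^{2k}\mathbf 1_{L\ne0}\rangle\,\langle|L|^{2-2k}|R|^2\rangle
\]
gives $\langle|L|^{2k}\mathbf 1_{L\ne0}\rangle\gg_J(\log X)^{k^2}$. This completes Theorem \ref{main}, and the case $k=0$ is Theorem \ref{nonvan}.

\subsection{The random model}
Under the sign $\E$, we understand that $\chi$ has been replaced by $\X$. We have $\overline\chi(n)=\chi(n^{j-1})$, and likewise for $\X$. So a polynomial $Q$ in the $Z_\nu$ and $\overline{Z_\nu}$ expands as a finite sum $\sum c_\ell\chi(\ell)$ over integers with no prime factor exceeding $y$. Put $\|Q\|=\sum|c_\ell|\ell^2$, and call $Q$ \emph{short} if $\|Q\|\le X^{1/10000}$. For short $Q$, Lemma \ref{orth} and Theorem \ref{first} give
\begin{equation}\label{transfer}
 \langle Q\rangle=\kappa\,\E Q+o(1),\qquad\langle WLQ\rangle=\gamma\,\E(L_yQ)+o(1).
\end{equation}
The norm is submultiplicative, and $\|Z_\nu\|,\|\overline{Z_\nu}\|\le x_\nu^7$. Suppose that each $Q_\nu$ is a polynomial in $Z_\nu,\overline{Z_\nu}$ of degree at most $12^\nu$, and that the absolute values of its coefficients have sum $O(1)$. Then
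\begin{equation}\label{length}
 \Big\|\prod_\nu Q_\nu\Big\|\le(\log X)^{O(1)}X^{28(3/4)^J}.
\end{equation}

All our truncation errors will be measured by
\[
 \eta_\nu=\exp\big(2^\nu|Z_\nu|-9^\nu\big),\qquad\Pi=\prod_\nu(1+\eta_\nu)^2 .
\]

\begin{lemma}\label{model}
Let $\alpha,\beta$ be real, and let $G=|L_y|^\alpha e^{\beta\Re D_J}$. With constants depending only on $\alpha$ and $\beta$,
\[
 \E G\ll(\log y)^{(\alpha+\beta)^2/4},\qquad\E\big(G(\Pi-1)\big)\ll e^{-J}(\log y)^{(\alpha+\beta)^2/4}.
\]
\end{lemma}

\begin{proof}
Let $S$ be any set of indices $\nu$, and put $\Sigma=1+\sum_{\nu\in S}8^\nu$. We claim that
\begin{equation}\label{mgf}
 \E\Big(G\prod_{\nu\in S}e^{2^{\nu+1}|Z_\nu|}\Big)\le e^{O(\Sigma)}(\log y)^{(\alpha+\beta)^2/4}.
\end{equation}
The first assertion is the case $S=\emptyset$. For the second, use $(1+\eta_\nu)^2\le1+3e^{-9^\nu}e^{2^{\nu+1}|Z_\nu|}$, expand the product, and apply \eqref{mgf} to each non-empty $S$. The resulting factor is
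\[
 \ll\prod_{\nu\ge J}\big(1+e^{-9^\nu+O(8^\nu)}\big)-1\ll e^{-J}.
\]

We now prove \eqref{mgf}. Since $|z|\le2\max_{\omega^4=1}\Re(\omega z)$, we may replace each $|Z_\nu|$ by $2\Re(\omega_\nu Z_\nu)$, with fixed fourth roots of unity $\omega_\nu$, at the cost of a factor $4^{|S|}$. Write $w_\nu(n)=w(\log n/\log x_\nu)$ and $v_\nu=w_\nu-w_{\nu+1}$. By independence the expectation becomes $\prod_{p\le y}\E e^{U_p}$, where
\[
 U_p=\Re\sum_{r\ge1}\frac{f(p^r)\X(p)^r}{rp^{r/2}},\qquad f(n)=\alpha+\beta w_J(n)+\sum_{\nu\in S}2^{\nu+2}\omega_\nu v_\nu(n).
\]
As $v_\nu\ge0$ and $\sum_\nu v_\nu\le1$, we have $f(n)\ll\Sigma^{1/3}$, and so $U_p\ll\Sigma^{1/3}p^{-1/2}$. Also $\E\X(p)=\E\X(p)^2=0$. It follows that
\[
 \log\E e^{U_p}\le\frac{|f(p)|^2}{4p}+O\Big(\frac\Sigma{p^{3/2}}\Big),
\]
by Taylor expansion if $p^{3/2}\ge\Sigma$, and directly from the bound on $U_p$ otherwise. By Cauchy's inequality,
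\[
 |f(p)|^2\le(\alpha+\beta)^2+O\Big(1-w_J(p)+\sum_{\nu\in S}4^\nu v_\nu(p)\Big).
\]
Finally, \eqref{mertens} shows that $\sum_{p\le y}(1-w_J(p))/p$ and each $\sum_pv_\nu(p)/p$ are $O(1)$. Summing over $p\le y$ gives \eqref{mgf}.
\end{proof}

\subsection{Proof of Proposition \ref{propA}}
The weight $W$ is bounded, and $R$ is short by \eqref{length}. By \eqref{transfer}, it suffices to show that $|\E(L_yR)|\gg(\log y)^{k^2}$.

Let $z=\sum_\nu z_\nu=(k-1)D_J+k\overline{D_J}$. From \eqref{taylor} we get $|R_\nu e^{-z_\nu}-1|\le\eta_\nu$, and hence $|R-e^z|\le e^{(2k-1)\Re D_J}(\Pi-1)$. Lemma \ref{model} with $(\alpha,\beta)=(1,2k-1)$ gives
\begin{equation}\label{RtoExp}
 \E(L_yR)=\E(L_ye^z)+O\big(e^{-J}(\log y)^{k^2}\big).
\end{equation}
Now $\E(L_ye^z)=\prod_{p\le y}\E e^{U_p}$, where this time
\[
 U_p=\sum_{r\ge1}\frac{(1-w_J(p^r))\X(p)^r+2k\,w_J(p^r)\Re(\X(p)^r)}{rp^{r/2}}.
\]
Each factor is real, because $\X(p)$ and its conjugate have the same distribution. Each factor is also $\gg1$, because $U_p\ll1$ and $|\Im U_p|\le-\log(1-2^{-1/2})<\pi/2$. Taylor expansion gives
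\[
 \E e^{U_p}=1+\frac{k^2}p+O\Big(\frac{1-w_J(p)}p+\frac1{p^{3/2}}\Big).
\]
By \eqref{mertens}, we conclude that $\E(L_ye^z)\gg(\log y)^{k^2}$ with a constant independent of $J$. For large $J$ this dominates the error in \eqref{RtoExp}, and the proposition follows.

\subsection{Proof of Proposition \ref{propB}}
Let $C=16a+2$ and $h_\nu=16^{\nu-5}$. Define
\[
 F_\nu=|E_{10^\nu}(kZ_\nu)|^2+\Big|\frac{Z_\nu}{9^\nu}\Big|^{12^\nu},\qquad
 H_\nu=e^{C16^\nu}\Big|\frac{Z_\nu}{9^\nu}\Big|^{h_\nu},\qquad
 Q=\Big(1+\sum_\nu H_\nu\Big)\prod_\nu F_\nu .
\]
The exponents are even, so $Q$ is a polynomial in the $Z_\nu$ and $\overline{Z_\nu}$. For large $J$ we have $e^{C16^\nu}\le9^{\nu h_\nu}$, and so $\|H_\nu\|\le x_\nu^{7h_\nu}\le X^{10^{-5}}$. Together with \eqref{length}, this shows that $Q$ is short. We shall prove that
\begin{align}
 |L|^a|R|^b&\ll_JQ&&\text{for all $\chi\in\F$ with $1<q\le X$},\label{major}\\
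 Q&\le e^{2k\Re D_J}\,\Pi&&\text{for all complex values of the $Z_\nu$}.\label{minor}
\end{align}
The proposition then follows from \eqref{transfer} and Lemma \ref{model} with $(\alpha,\beta)=(0,2k)$, since
\[
 \langle|L|^a|R|^b\rangle\ll_J\langle Q\rangle=\kappa\,\E Q+o(1)\ll(\log y)^{k^2}.
\]

We first prove \eqref{major}. If $|Z_\nu|\le9^\nu$, then \eqref{taylor} shows that $R_\nu e^{-z_\nu}$ and $E_{10^\nu}(kZ_\nu)e^{-kZ_\nu}$ are both $1+O(e^{-\nu})$. As $a+(2k-1)b=2k$, we deduce that
\begin{equation}\label{good}
 e^{a\Re Z_\nu}|R_\nu|^b\le\big(1+O(e^{-\nu})\big)F_\nu\qquad\text{if }|Z_\nu|\le9^\nu .
\end{equation}
Whatever the size of $Z_\nu$, we have
\begin{equation}\label{always}
 |R_\nu|^b\le e^{10^\nu}F_\nu .
\end{equation}
For $|Z_\nu|\le9^\nu$ this follows from \eqref{good}. For $|Z_\nu|=9^\nu u$ with $u>1$, it follows from $|R_\nu|\le u^{10^\nu}e^{(2k+1)9^\nu}$ and $F_\nu\ge u^{12^\nu}$.

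Let $s$ be the largest index $\nu\geq J$ with $|Z_\nu|>9^\nu$, and put $s=J-1$ if there is none. Lemma \ref{logL} with $x=x_{s+1}$ gives
\[
 |L|^a\ll e^{a16^{s+1}}\prod_{\nu>s}e^{a\Re Z_\nu};
\]
when $a=0$ this holds trivially. Using \eqref{good} for $\nu>s$ and \eqref{always} for $\nu\le s$, we obtain
\[
 |L|^a|R|^b\ll e^{C16^s}\prod_\nu F_\nu .
\]
The factor $e^{C16^s}$ is at most $H_s$ if $s\ge J$, and is $O_J(1)$ if $s=J-1$. This proves \eqref{major}.

For \eqref{minor}, we use \eqref{taylor} and the inequality $u\le e^{u-1}$ to get
\[
 F_\nu\le e^{2k\Re Z_\nu}\big(1+e^{4k|Z_\nu|-10^\nu}\big)^2+e^{(4/3)^\nu|Z_\nu|-12^\nu}\le e^{2k\Re Z_\nu}(1+\eta_\nu).
\]
The inequality $t^h\le h^he^t$, with $t=2^\nu|Z_\nu|$ and $h=h_\nu\le16^\nu$, gives
\[
 H_\nu\le e^{C16^\nu}(8/9)^{\nu h_\nu}e^{2^\nu|Z_\nu|}\le\eta_\nu .
\]
In both displays the last step holds because $\nu\ge J$ is large. Since $1+\sum\eta_\nu\le\prod(1+\eta_\nu)$, we obtain \eqref{minor}, and the proof is complete.

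\section{Proof of Lemma \ref{double} without GRH}\label{sec:uncond}

We may assume that $c\le Y$, since $\Delta(cm,Y)\ll Y$. The terms in which $cm$ is a $j$-th power are covered by Lemma \ref{orth}. Let $\sum'$ denote a sum over the remaining $m$ in $(M/2,M]$. By dyadic subdivision and \eqref{sieve}, it suffices to bound $\sum_\fd|g(\fd)T_\fd|$, where $\fd$ is coprime to $jc$, its norm $d\le Y$ is square-full, and
\[
 T_\fd=\sideset{}{'}\sum_m\xi(m)\chi_\fd(m)\sum_\fn\psi_{cm}(\fn)\Phi\Big(\frac{N\fn}Z\Big),\qquad Z=\frac Yd .
\]
We shall show that
\begin{align}
 T_\fd&\ll c^2Y^{3/2+\eps}d^{-5/4},\label{T1}\\
 T_\fd&\ll c^2Y^\eps\big(M^2d^{1/8}Z^{-1/4}+MZ^{1/2}\big).\label{T2}
\end{align}
Since $\min(A,B+C)\le A^{7/13}B^{6/13}+C$, these give
\[
 T_\fd\ll c^2Y^\eps d^{-1/2}\big(Y^{9/13}M^{12/13}+Y^{1/2}M\big),
\]
and the lemma follows on summing over $\fd$.

\subsection{Proof of \eqref{T1}}
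Sum over $m$ first. Only $\fn$ coprime to $jc$ occur. For these, $\xi\chi_{\fd\fn}$ is non-principal, with modulus at most $cd^{1/2}Z=cYd^{-1/2}$. The number of omitted $m$ is at most $M^{1/3}\le Y^{1/2}d^{-1/4}$. By the P\'olya--Vinogradov inequality, each of the $O(Z)$ ideals $\fn$ therefore contributes $O(c^{1/2}Y^{1/2+\eps}d^{-1/4})$, as required.

\subsection{Proof of \eqref{T2}}
Here we transform the sum over $\fn$ before summing over $m$. Write $m=uv$, where $v$ is the product of the primes that divide $m$ exactly once and do not divide $jc$. Then
\[
 r:=j^2\rad(cu)\ll cu^{1/2}.
\]
Fix $u$ and the class of $v$ modulo $j^2$. Now $v$ runs over the square-free integers in this class that are coprime to $r$ and lie in $(M/(2u),M/u]$, except that $v=1$ may be omitted.

Let $\psi^*$ be the primitive character inducing $\psi_{cuv}$. At the prime above $j$, its local component does not depend on $v$. At a prime $\mathfrak p$ above $p\nmid j$, where $p^n\,\|\,cuv$, it is tamely ramified if $j\nmid n$, and otherwise takes the value $\chi_{\mathfrak p}(cuv/p^n)$. Consequently $\psi^*$ has conductor $v\ff$, and
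\begin{equation}\label{factor}
 \psi^*(\fh)=\beta(\fh)\chi_\fh(v),
\end{equation}
where $\ff\mid r$ and $|\beta(\fh)|\le1$, and neither $\ff$ nor $\beta$ depends on $v$. In $\chi_\fh$ we ignore any factor of $\fh$ above $j$.

The root number of $\psi^*$ is $1$, because $L(s,\psi^*)$ is a quotient of Dedekind zeta functions. Explicitly, let $\theta=(cm)^{1/j}$. The quotient is $\zeta_{\Q(\theta)}/\zeta$ if $j=3$. If $j=4$, it is $\zeta_{K(\theta)}/\zeta_K$ when $cm$ is a square and $\zeta_{\Q(\theta)}/\zeta_{\Q(\theta^2)}$ otherwise. So, with $b=(jN\ff)^{1/2}$, the entire function $(bv/2\pi)^s\Gamma(s)L(s,\psi^*)$ is invariant under $s\mapsto1-s$.

The character $\psi_{cuv}$ is the restriction of $\psi^*$ to ideals coprime to $r$. Detect this condition with the M\"obius function, and then apply Mellin inversion and the functional equation. This gives
\begin{equation}\label{voronoi}
 \sum_\fn\psi_{cuv}(\fn)\Phi\Big(\frac{N\fn}Z\Big)=\sum_{\substack{\fe\mid r\\(\fe,\ff)=1}}\frac{\mu(\fe)Z}{bvN\fe}\sum_\fh\psi^*(\fe\fh)\,\Psi\Big(\frac{ZN\fh}{b^2v^2N\fe}\Big),
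\end{equation}
where
\[
 \Psi(t)=\frac1{2\pi i}\int_{(2)}\widehat\Phi(1-s)(2\pi)^{1-2s}\frac{\Gamma(s)}{\Gamma(1-s)}t^{-s}\,ds .
\]
Shifting the contour shows that $\Psi(t)$ and $t\Psi'(t)$ are $O_B((1+t)^{-B})$ for every $B\geq 0$.

Fix one of the $O(Y^\eps)$ ideals $\fe$, and put
\[
 H=\frac{b^2M^2N\fe}{u^2Z},\qquad\Theta=\frac{uZ}{bMN\fe}.
\]
Since $\fe\ff\mid r$, we have $b^2N\fe\ll r^2$, and therefore
\begin{equation}\label{sizes}
 rH\ll c^3M^2/Z,\qquad\Theta H\ll cMu^{-1/2},\qquad\Theta H^{1/2}\le Z^{1/2}.
\end{equation}
The terms of \eqref{voronoi} with $N\fh>HY^\eps$ are negligible. For each remaining $\fh$ we sum over $v$, using \eqref{factor} and detecting the class of $v$ with characters modulo $j^2$. By partial summation, the result is
\[
 \ll\Theta\,\max_\varrho\,\max_{x\le M/u}\Big|\sum_{v\le x}\mu^2(v)\varrho(v)\Big|.
\]
Here $\varrho$ runs over the products of $\xi\chi_{\fd\fe\fh}$, the principal character modulo $r$, and a character modulo $j^2$. It has a modulus $f\le rd^{1/2}N\fh$.

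If $\varrho$ is non-principal, the identity $\mu^2(v)=\sum_{n^2\mid v}\mu(n)$ and the P\'olya--Vinogradov inequality give
\[
 \sum_{v\le x}\mu^2(v)\varrho(v)\ll\sum_n\min\Big(\frac x{n^2},f^{1/2+\eps}\Big)\ll x^{1/2}f^{1/4+\eps}.
\]
If $\varrho$ is principal, then every prime that divides $N\fh$ exactly once must divide $rd$. So $N\fh$ is a divisor of $rd$ times a square-full number. There are $O(H^{1/2}Y^\eps)$ such $\fh$, and for these we bound the sum over $v$ by $M/u$.

By \eqref{sizes}, the total contribution of $u$ to $T_\fd$ is thus
\[
 \ll Y^\eps\max\Big(\Theta H\Big(\frac Mu\Big)^{1/2}(rd^{1/2}H)^{1/4}+\Theta H^{1/2}\frac Mu\Big)
 \ll\frac{c^2Y^\eps}u\big(M^2d^{1/8}Z^{-1/4}+MZ^{1/2}\big),
\]
where the maximum is over $\fe$ and the class of $v$. Summing over $u\le M$ proves \eqref{T2}, and with it Lemma \ref{double}.

\end{document}
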